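# Short proofs for frames of translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza, Christensen and Kalton characterized the sets $\Lambda\subset\mathbb Z$ for which the translates $(\tau_{nb}\phi)_{n\in\Lambda}$ form a frame for their closed span, and showed that for $\Lambda\subset\mathbb N$ such a frame is a Riesz basis. We give a self-contained proof of this theorem with no function theory in it. For $\Lambda=\mathbb N$, the Hardy space argument is replaced by the fact that the tails of a convergent series tend to zero. For $\Lambda\subset\mathbb N$, it is replaced by a least-norm argument and Pythagoras' theorem. We also shorten their proofs concerning upper frame bounds, sparse sets, density and Hausdorff measure.

## 1. Preliminaries

Let $(f_n)_{n\in\Lambda}$ be a countable family in a Hilbert space, with closed span $V$. Inner products are linear in the first variable. The family is a *frame sequence* with bounds $A,B>0$ if
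$$A\|g\|^2\le\sum_{n\in\Lambda}|\langle g,f_n\rangle|^2\le B\|g\|^2\qquad(g\in V).\tag{1.1}$$
It has *upper frame bound* $B$ if the right-hand inequality holds. For $c$ in the space $c_{00}(\Lambda)$ of finitely supported sequences, put $Tc=\sum c_nf_n$. The family is an *exact frame sequence* (a Riesz basis of $V$) with bounds $A,B$ if
$$A\|c\|^2\le\|Tc\|^2\le B\|c\|^2\qquad(c\in c_{00}(\Lambda)).\tag{1.2}$$
The link between the two notions is standard [6], and we include its proof.

**Lemma 1.1.** *The family has upper frame bound $B$ if and only if $T$ extends to $\ell^2(\Lambda)$ with $\|T\|^2\le B$. In that case (1.1) holds if and only if $\|Tc\|^2\ge A\|c\|^2$ on $(\ker T)^\perp$. In particular, (1.2) holds if and only if (1.1) holds and $\ker T=\{0\}$.*

*Proof.* Take the supremum of $|\langle Tc,g\rangle|=|\sum c_n\langle f_n,g\rangle|$ over unit vectors $c\in c_{00}(\Lambda)$ and $g\in V$, in either order. This gives the first assertion, with $T^*g=(\langle g,f_n\rangle)_n$.

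Next let $R$ be a bounded operator with $\|Rx\|^2\ge A\|x\|^2$ on $(\ker R)^\perp$. If $y=Rx$ with $x\perp\ker R$, then
$$\|y\|^2=\langle x,R^*y\rangle\le A^{-1/2}\|y\|\,\|R^*y\|.$$
So $\|R^*y\|^2\ge A\|y\|^2$ on the range of $R$, and hence on its closure $(\ker R^*)^\perp$. Apply this to $R=T$ and to $R=T^*$, noting that $V=(\ker T^*)^\perp$. ∎

For $\phi\in L^2(\mathbb R)$ write $\tau_x\phi(y)=\phi(y-x)$. Benedetto and Li [3] described when $(\tau_{nb}\phi)_{n\in\mathbb Z}$ is a frame sequence; see [2] for a treatment by Gram operators. The main theorem of Casazza, Christensen and Kalton [5] has two parts:

- a criterion valid for every $\Lambda\subset\mathbb Z$ [5, Theorem 2.1];
- the exactness of every one-sided frame sequence of this kind [5, Theorem 2.4 and the second remark after it].

The proof of the second part in [5] combines the first with the theorem that $\log|f|$ is integrable when $0\ne f\in H^2$. The case $\Lambda=\mathbb N$ also follows from the work of Christensen, Hasannasab and Philipp [7] on operator orbits, which uses Beurling's theorem and model spaces.

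In Section 2 we prove both parts in full. The first is Plancherel's formula followed by Lemma 1.1. Our proof of it is essentially that of [5], and we have not been able to shorten it. The simplification is in the second part, which is the only place where [5] needs a substantial outside theorem. Our proofs of that part use no analytic functions, no Fourier transform, and not even the first part. They adapt a tail estimate of Aldroubi and Petrosyan [1] and the least-norm device of Helson and Lowdenslager [10].

The main theorem does not depend on the remaining sections. In Section 3 we shorten the longest proof in [5] and remove a regularity hypothesis. In Section 4 we treat sparse sets, density and Hausdorff measure.

## 2. Regularly spaced translates

Fix $\phi\in L^2(\mathbb R)$ and $b>0$. We use the Fourier transform $\hat\phi(\xi)=\int\phi(x)e^{-2\pi ix\xi}dx$, and on $\mathbb T=[0,1)$ we set
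$$\Phi_b(\xi)=\sum_{k\in\mathbb Z}\Big|\hat\phi\Big(\frac{\xi+k}{b}\Big)\Big|^2,\qquad Q(f)=\frac1b\int_0^1|f|^2\Phi_b\,d\xi .$$
For $\Lambda\subset\mathbb Z$, let $H_\Lambda$ be the closed span in $L^2(\mathbb T)$ of the functions $e^{2\pi in\xi}$, $n\in\Lambda$. Let $E_\Lambda=\{f\in H_\Lambda: f\Phi_b=0\text{ a.e.}\}$, and let $d(f,E_\Lambda)$ be the distance from $f$ to this closed subspace.

**Theorem 2.1.** *The family $(\tau_{nb}\phi)_{n\in\Lambda}$ is a frame sequence with bounds $A,B$ if and only if*
$$A\,d(f,E_\Lambda)^2\le Q(f)\le B\|f\|^2\qquad(f\in H_\Lambda),$$
*or equivalently $A\|f\|^2\le Q(f)\le B\|f\|^2$ on $H_\Lambda\cap E_\Lambda^\perp$. It is then exact, with the same bounds, if and only if $E_\Lambda=\{0\}$.*

*Proof.* The two conditions agree because adding an element of $E_\Lambda$ to $f$ does not change $Q(f)$.

The map $c\mapsto f_c=\sum\overline{c_n}e^{2\pi in\xi}$ is a conjugate-linear isometry of $\ell^2(\Lambda)$ onto $H_\Lambda$. For $c\in c_{00}(\Lambda)$, Plancherel's formula and periodization give
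$$\|Tc\|^2=\int_{\mathbb R}|f_c(b\xi)|^2|\hat\phi(\xi)|^2d\xi=Q(f_c).$$
By Fatou's lemma, the bound $Q(f)\le B\|f\|^2$ passes from the trigonometric polynomials in $H_\Lambda$ to all of $H_\Lambda$. It is therefore equivalent to $\|T\|^2\le B$. When it holds, the displayed identity extends by continuity to $\ell^2(\Lambda)$, so $\ker T$ corresponds to $E_\Lambda$. Lemma 1.1 finishes the proof. ∎

**Corollary 2.2.** *The family $(\tau_{nb}\phi)_{n\in\mathbb Z}$ is a frame sequence with bounds $A,B$ if and only if $bA\le\Phi_b\le bB$ a.e. on $\{\Phi_b>0\}$. It is exact with these bounds if and only if the inequalities hold a.e. on $\mathbb T$, and orthonormal if and only if $\Phi_b=b$ a.e.*

*Proof.* Here $E_{\mathbb Z}^\perp=L^2(\{\Phi_b>0\})$, and it suffices to test Theorem 2.1 on indicator functions. Orthonormality is (1.2) with $A=B=1$. ∎

We turn to the one-sided part of the theorem.

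**Theorem 2.3.** *Let $\phi\ne0$. Then $(\tau_{nb}\phi)_{n\ge1}$ is a frame sequence with bounds $A,B$ if and only if $(\tau_{nb}\phi)_{n\in\mathbb Z}$ is an exact frame sequence with bounds $A,B$.*

*Proof.* Write $\phi_n=\tau_{nb}\phi$, and let $V_k$ be the closed span of $(\phi_n)_{n\ge k}$. Suppose $(\phi_n)_{n\ge1}$ is a frame sequence. By translation, each $(\phi_n)_{n\ge k}$ is a frame for $V_k$ with the same bounds.

Suppose $Tc=0$ with $c\neq0$. Solving for the first nonzero term gives $\phi_m\in V_{m+1}$ for some $m$. Then $V_m=V_{m+1}$, and by translation all the $V_k$ coincide. So $\phi$ belongs to every $V_k$, and
$$A\|\phi\|^2\le\sum_{n\ge k}|\langle\phi,\phi_n\rangle|^2\qquad\text{for all }k.$$
This is impossible, since the right side is the tail of a convergent series.

Hence $\ker T=\{0\}$, and (1.2) holds on $\mathbb N$ by Lemma 1.1. It then holds on $\mathbb Z$, because every finite set can be translated into $\mathbb N$. Conversely, (1.2) passes to subfamilies and implies (1.1). ∎

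*Remark.* The proof works with any unitary operator in place of $\tau_b$. The same tail estimate underlies the result of [1] that the forward orbit of a unitary operator is never a frame for the whole space.

A general subset of $\mathbb N$ is not carried into itself by the shift, so it needs a different argument. For $a,d\in\ell^2(\mathbb Z)$ write $(a*d)_j=\sum_k a_{j-k}d_k$.

**Lemma 2.4.** *Let $c,d\in\ell^2(\mathbb Z)$, where $c\neq0$ and the support of $c$ is bounded below. If $c*d=0$, then $d=0$.*

*Proof.* Let $S$ be the right shift on $\ell^2(\mathbb Z)$. The closed affine set
$$M=\{a\in\ell^2(\mathbb Z):\ a*d=0,\ \ a_0=1,\ \ a_n=0\text{ for }n<0\}$$
contains a multiple of a shift of $c$. Let $w$ be its element of least norm. For $k\ge1$ and every scalar $t$ we have $w+tS^kw\in M$, so $w\perp S^kw$. Since $S$ is unitary, the vectors $S^kw$, $k\in\mathbb Z$, are mutually orthogonal. Therefore
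$$0=\|w*d\|^2=\Big\|\sum_kd_kS^kw\Big\|^2=\|w\|^2\|d\|^2,$$
and $w\ne0$. ∎

**Theorem 2.5.** *Let $\phi\ne0$ and let $\Lambda\subset\mathbb Z$ be bounded below. Then $(\tau_{nb}\phi)_{n\in\Lambda}$ is a frame sequence with bounds $A,B$ if and only if it is an exact frame sequence with bounds $A,B$.*

*Proof.* By Lemma 1.1 it suffices to show that $T$ is injective whenever it is bounded. Choose an interval $I$ of length $b$ with $g=\phi\chi_I\ne0$, and put $d_n=\langle\phi,\tau_{nb}g\rangle$. The functions $\tau_{nb}g$ are orthogonal and have equal norms, so $d\in\ell^2(\mathbb Z)$. Also $d_0=\|g\|^2\ne0$. If $Tc=0$, then $(c*d)_j=\langle Tc,\tau_{jb}g\rangle=0$ for all $j$, and Lemma 2.4 gives $c=0$. ∎

*Remark.* Lemma 2.4 is the F. and M. Riesz uniqueness theorem written for sequences. Neither its statement nor the choice of $w$, which comes from [10], is new. The usual argument passes to the circle and shows that $\sum w_ne^{2\pi in\xi}$ has constant modulus. Here Pythagoras' theorem takes the place of that step. See [13] for related results on zero divisors over ordered groups.

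## 3. Upper frame bounds for irregular translates

Let $F:(0,\infty)\to(0,\infty)$ be nonincreasing and square integrable. Put $\psi(x)=F(|x|)$, and for $x\ge0$ put
$$G(x)=\int_0^\infty F(s)F(\max(s,x))\,ds=F(x)\int_0^xF+\int_x^\infty F^2 .$$
The function $G$ is positive, nonincreasing, continuous at $0$, and tends to $0$ at infinity. For a countable set $\Lambda\subset\mathbb R$, consider the condition
$$\sum_{\lambda,\mu\in\Lambda\cap I}G(|\lambda-\mu|)\le C\,|\Lambda\cap I|<\infty\quad\text{for every bounded interval }I.\tag{3.1}$$

The next result is [5, Theorem 3.4] without its power-type assumptions on $F$. (Part (1) is printed there with "necessary" in place of "sufficient".) It is a testing theorem of the kind found in [12]. We use a dyadic model, as in [4], followed by the standard proof of the Carleson embedding theorem.

**Theorem 3.1.** *(1) If (3.1) holds, and $\phi\in L^2(\mathbb R)$ satisfies $|\phi|\le\psi$ outside a bounded set, then $(\tau_\lambda\phi)_{\lambda\in\Lambda}$ has an upper frame bound.*

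*(2) If $(\tau_\lambda\psi)_{\lambda\in\Lambda}$ has an upper frame bound, then (3.1) holds.*

*Proof.* For $t\ge0$ we have
$$G(t)\le\langle\psi,\tau_t\psi\rangle\le4G(t/2).\tag{3.2}$$
For the first inequality, integrate only over $x>0$, where $|x-t|\le\max(x,t)$. For the second, use symmetry about $t/2$ and note that $t-x\ge\max(|x|,t/2)$ when $x<t/2$.

(2) Let $\Gamma\subset\Lambda\cap I$ be finite, and let $\ell(I)$ be the length of $I$. Then
$$G(\ell(I))|\Gamma|^2\le\sum_{\lambda,\mu\in\Gamma}G(|\lambda-\mu|)\le\Big\|\sum_{\lambda\in\Gamma}\tau_\lambda\psi\Big\|^2\le B|\Gamma|.$$
So $\Lambda\cap I$ is finite, and taking $\Gamma=\Lambda\cap I$ gives (3.1).

(1) Condition (3.1) implies $|\Lambda\cap I|\le C/G(\ell(I))$. The $\Lambda$-translates of a compactly supported $L^2$ function therefore have bounded overlap, and hence an upper frame bound. So we may assume $|\phi|\le\psi$ everywhere. By (3.2), it is enough to bound $\sum a_\lambda a_\mu G(|\lambda-\mu|/2)$ by a multiple of $\|a\|^2$ for nonnegative $a\in c_{00}(\Lambda)$.

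Put $w_k=G(2^k)-G(2^{k+1})\ge0$ for $k\in\mathbb Z$. Telescoping gives
$$G(t/2)\le\sum_{2^{k+2}>t}w_k,\qquad\sum_{2^k>t}w_k\le G(t).\tag{3.3}$$
For a half-open dyadic interval $J$ of length $2^k$, write $w_J=w_k$, $n(J)=|\Lambda\cap J|$ and $a(J)=\sum_{\lambda\in\Lambda\cap J}a_\lambda$. Points less than $2^{k+2}$ apart lie in such intervals at most four places apart. Using $2uv\le u^2+v^2$, the first inequality in (3.3) yields
$$\sum_{\lambda,\mu}a_\lambda a_\mu G(|\lambda-\mu|/2)\le9\sum_Jw_Ja(J)^2 .$$
The second inequality in (3.3), together with (3.1), yields
$$\sum_{J\subset R}w_Jn(J)^2\le C\,n(R)\qquad\text{for every dyadic interval }R.$$

Fix a finite family $\mathcal J$ of dyadic intervals, and let $s>0$. Among the $J\in\mathcal J$ with $a(J)>s\,n(J)$, the maximal ones $R$ are disjoint. Each satisfies $\frac s2n(R)\le\sum_{\lambda\in R,\ a_\lambda>s/2}a_\lambda$. Hence
$$\sum_{J\in\mathcal J,\ a(J)>s\,n(J)}w_Jn(J)^2\le\frac{2C}{s}\sum_{a_\lambda>s/2}a_\lambda .$$
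Multiplying by $2s$ and integrating over $s>0$, we obtain $\sum_{J\in\mathcal J}w_Ja(J)^2\le8C\|a\|^2$. Since $\mathcal J$ was arbitrary, this proves (1). ∎

## 4. Frame sequences when $\Lambda$ is thin

We return to $\Lambda\subset\mathbb Z$. Such a set is *sparse* if $\Lambda\cap(\Lambda+k)$ is finite for each $k\ge1$. In [5, Theorem 4.1] the following result is proved by weak compactness and semicontinuity. We use diagonal dominance instead, in the spirit of Ingham [11].

**Theorem 4.1.** *Let $0\ne\phi\in L^1(\mathbb R)\cap L^2(\mathbb R)$ and let $\Lambda$ be sparse. If $(\tau_{nb}\phi)_{n\in\Lambda}$ has an upper frame bound, then it is a frame sequence.*

*Proof.* Choose $0<h\le b$ so small that $u=\frac1h\int_0^h\tau_s\phi\,ds$ is nonzero. Since $u\in L^1$ and $\sum_n|u(x-nb)|\le\|\phi\|_1/h$, the numbers $r_n=\langle u,\tau_{nb}u\rangle$ are absolutely summable. Choose $N$ with $\sum_{|n|>N}|r_n|\le r_0/2$.

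Deleting finitely many points from $\Lambda$ leaves a set $\Lambda'$ whose gaps all exceed $N$. Averaging is a contraction that commutes with translations, so for $c\in c_{00}(\Lambda')$,
$$\|Tc\|^2\ge\Big\|\sum c_n\tau_{nb}u\Big\|^2=\sum_{m,n}c_m\overline{c_n}\,r_{n-m}\ge\frac{r_0}2\|c\|^2 .$$
Thus $T$ is bounded below on a closed subspace of finite codimension, and so it has closed range. It is therefore bounded below on $(\ker T)^\perp$, and Lemma 1.1 applies. ∎

*Remark.* The upper bound is automatic if $|\phi(x)|=O(F(|x|))$ at infinity, with $F$ nonincreasing and integrable. Indeed, we may take $F$ bounded. Then $G$ is integrable by (3.2), so $\sum_{n\ge0}G(nb)<\infty$, and (3.1) holds for $b\mathbb Z$.

Put $D_\Lambda(x)=\sup_t|\Lambda\cap[t,t+x]|$. For $0<\theta\le1$ let
$$\sigma(\theta)=\Big(\frac{\pi\theta/2}{\sin(\pi\theta/2)}\Big)^2,$$
so that $\sigma\le3$ and $\sigma(\theta)\to1$ as $\theta\to0$. The next estimate is of large sieve type; compare [9] and [8]. It replaces both Wiener's theorem and the Poisson kernel estimate used in [5].

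**Lemma 4.2.** *If $f\in H_\Lambda$, $L\in\mathbb N$, and $I\subset\mathbb T$ is an arc with $0<L\ell(I)\le1$, then*
$$\int_I|f|^2\le\sigma(L\ell(I))\,\frac{D_\Lambda(L)}{L}\,\|f\|^2 .$$

*Proof.* Let $t$ be the centre of $I$, and put $p(\xi)=\sum_{k=0}^{L-1}e^{2\pi ik(\xi-t)}$. Each Fourier coefficient of $pf$ is a sum of unimodular multiples of at most $D_\Lambda(L)$ nonzero coefficients of $f$. Each coefficient of $f$ occurs in $L$ of these sums. By Cauchy–Schwarz, $\|pf\|^2\le LD_\Lambda(L)\|f\|^2$. On $I$ we have
$$|p(\xi)|^2=\frac{\sin^2\pi L(\xi-t)}{\sin^2\pi(\xi-t)}\ge\frac{L^2}{\sigma(L\ell(I))},$$
and the lemma follows. ∎

For $0<\alpha<1$, let $\mathcal H_\alpha(E)$ be the infimum of $\sum\ell(I_j)^\alpha$ over all countable families of arcs that cover $E$ up to a null set. The two parts below are Theorems 4.3 and 5.2 of [5]. (In the latter, the inequality defining the level set is misprinted.)

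**Theorem 4.3.** *For $\phi\in L^2(\mathbb R)$, each of the following conditions makes $(\tau_{nb}\phi)_{n\in\Lambda}$ an exact frame sequence.*

*(1) $\Phi_b$ is continuous with exactly $N$ zeros, and $N\lim_{x\to\infty}D_\Lambda(x)/x<1$.*

*(2) The family has an upper frame bound, $D_\Lambda(x)\le Cx^{1-\alpha}$ for $x\ge1$, and $\mathcal H_\alpha(\{\Phi_b\le\epsilon\})\to0$ as $\epsilon\to0$.*

*Proof.* In case (1) the upper bound holds because $\Phi_b$ is bounded. In both cases it suffices to find $\epsilon>0$ and $\gamma<1$ such that
$$\int_{\{\Phi_b\le\epsilon\}}|f|^2\le\gamma\|f\|^2\qquad(f\in H_\Lambda).$$
For then $Q(f)\ge b^{-1}\epsilon(1-\gamma)\|f\|^2$ on $H_\Lambda$, and Theorem 2.1 applies.

(1) Choose $L$ with $ND_\Lambda(L)<L$, and then $\ell\le1/L$ so small that $\gamma=N\sigma(L\ell)D_\Lambda(L)/L<1$. For small $\epsilon$, the open arcs of length $\ell$ centred at the zeros cover $\{\Phi_b\le\epsilon\}$. Sum Lemma 4.2 over these arcs.

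(2) Taking $L=\lfloor1/\ell(I)\rfloor$ in Lemma 4.2 gives $\int_I|f|^2\le6C\ell(I)^\alpha\|f\|^2$ for every arc $I$. For small $\epsilon$, we can cover $\{\Phi_b\le\epsilon\}$ up to a null set by arcs with $\sum\ell(I_j)^\alpha\le1/(12C)$. So $\gamma=1/2$ works. ∎

## References

1. A. Aldroubi and A. Petrosyan, *Dynamical sampling and systems from iterative actions of operators*, in Frames and Other Bases in Abstract and Function Spaces, Birkhäuser, 2017.
2. D. Barbieri, E. Hernández and V. Paternostro, *Group Riesz and frame sequences: the bracket and the Gramian*, arXiv:1608.02767.
3. J. J. Benedetto and S. Li, *The theory of multiresolution analysis frames and applications to filter banks*, Appl. Comput. Harmon. Anal. 5 (1998), 389–427.
4. C. Cascante, J. M. Ortega and I. E. Verbitsky, *Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels*, arXiv:math/0309286.
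5. P. G. Casazza, O. Christensen and N. J. Kalton, *Frames of translates*, arXiv:math/9811144. Theorem numbers refer to this version.
6. O. Christensen, *An Introduction to Frames and Riesz Bases*, 2nd ed., Birkhäuser, 2016.
7. O. Christensen, M. Hasannasab and F. Philipp, *Frame properties of operator orbits*, arXiv:1804.03438.
8. D. L. Donoho and B. F. Logan, *Signal recovery and the large sieve*, SIAM J. Appl. Math. 52 (1992), 577–591.
9. P. X. Gallagher, *A large sieve density estimate near $\sigma=1$*, Invent. Math. 11 (1970), 329–339.
10. H. Helson and D. Lowdenslager, *Prediction theory and Fourier series in several variables*, Acta Math. 99 (1958), 165–202.
11. A. E. Ingham, *Some trigonometrical inequalities with applications to the theory of series*, Math. Z. 41 (1936), 367–379.
12. R. Kerman and E. Sawyer, *The trace inequality and eigenvalue estimates for Schrödinger operators*, Ann. Inst. Fourier 36 (1986), no. 4, 207–228.
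13. P. A. Linnell, *Zero divisors and $L^2(G)$*, C. R. Acad. Sci. Paris Sér. I 315 (1992), 49–53.
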